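\documentclass[12pt]{article}
\usepackage[a4paper,total={6in,9in}]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\OO}{\mathbb O}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\g}{\mathfrak g}
\newcommand{\mf}{\mathfrak}
\newcommand{\bfG}{\mathbf G}
\newcommand{\bfL}{\mathbf L}
\newcommand{\bfl}{\mathbf l}
\newcommand{\cN}{\mathcal N}
\newcommand{\cL}{\mathcal L}
\newcommand{\cH}{\mathcal H}
\newcommand{\barF}{\overline{\mathbb F}_q}
\newcommand{\WF}{\mathrm{WF}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Av}{Av}
\DeclareMathOperator{\Irr}{Irr}
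\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}

\title{Wavefront sets of spherical Arthur representations via polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X$ be a spherical Arthur representation of a split $p$-adic reductive group, with $p$ large. Okada proved that the canonical unramified and geometric wavefront sets of $X$ are the Achar and Barbasch--Vogan duals of its parameter. We give a short proof which uses neither the Kazhdan--Lusztig classification nor Aubert--Zelevinsky duality. The Iwahori-fixed vectors of $X$ form a quotient of a polynomial ring, and the Springer representation that controls the wavefront set survives in this quotient because one determinant is non-zero. We also give short proofs of the two foundational theorems on which the result rests.
\end{abstract}

\tableofcontents

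\section*{Introduction}

Let $k$ be a $p$-adic field with residue field $\mathbb F_q$, let $K\subset\bar k$ be its maximal unramified extension, and let $\bfG$ be a connected reductive $k$-group which splits over $K$. As in \cite{Oka}, we assume that $p$ is sufficiently large. Write $\cN_o(F)$ for the set of nilpotent $\bfG(F)$-orbits in $\g(F)$, ordered by closure. The character of an irreducible representation $X$ of $\bfG(k)$ has an expansion
\begin{equation}\label{eq:lce}
\Theta_X(\phi)=\sum_{\OO\in\cN_o(k)}c_\OO(X)\,\hat\mu_\OO(\phi\circ\exp)
\end{equation}
for $\phi$ supported near the identity. Map the orbits with $c_\OO(X)\neq0$ to $\cN_o(K)$ or to $\cN_o(\bar k)$ and take maximal elements. The results are the \emph{unramified wavefront set} ${}^K\widetilde\WF(X)$ and the \emph{geometric wavefront set} ${}^{\bar k}\WF(X)$.

Building on work of Barbasch and Moy \cite{BM97}, Okada \cite{Oka} expressed these sets in depth $0$ through the wavefront sets of finite groups of Lie type (Theorem \ref{thm:local} below). He also identified $\cN_o(K)$ with the set of pairs formed by a complex nilpotent orbit and a conjugacy class in its component group (Theorem \ref{thm:param}). Achar's order on these pairs then leads to a refinement ${}^K\WF(X)$ of the geometric wavefront set, the \emph{canonical unramified wavefront set}.

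Now let $\bfG$ be split, let $\OO^\vee$ be a nilpotent orbit of the dual group $G^\vee$, and let $h^\vee$ be a neutral element for $\OO^\vee$. The \emph{spherical Arthur representation with parameter $\OO^\vee$} is the irreducible spherical representation with Satake parameter $q^{h^\vee/2}$. Write $d$ and $d_A$ for the dualities of Barbasch--Vogan and Achar. Our aim is a simpler proof of the theorem in which \cite{Oka} culminates.

\begin{theorem}[Okada; proved in Section \ref{sec:proof}]\label{thm:main}
If $\bfG$ is split and $X$ is the spherical Arthur representation with parameter $\OO^\vee$, then
\[
{}^K\WF(X)=\{d_A(\OO^\vee,1)\},\qquad {}^{\bar k}\WF(X)=\{d(\OO^\vee)\}.
\]
\end{theorem}

For $SO(2n+1)$ the geometric statement goes back to Waldspurger \cite{Wal}. Ciubotaru, Mason-Brown and Okada \cite{CMO} extended the theorem to Iwahori-spherical representations with real infinitesimal character, starting from the results of \cite{Oka} and the Kazhdan--Lusztig classification \cite{KL}. For recent work on classical groups by endoscopy see \cite{AC}, and for covering groups see \cite{GW}.

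The proof in \cite{Oka} needs the Weyl group representation to which $X$ deforms. To find it, one passes to the Aubert--Zelevinsky dual of $X$, locates this dual in the Kazhdan--Lusztig classification, uses the irreducibility of tempered standard modules, and applies a formula of Reeder. We replace this chain by a direct argument. The deformation of $X$ is a quotient $\Sigma$ of $\C[\mf t^\vee]$, on which the Hecke operators can be written down for all values of the parameter at once. Restriction of polynomials to a Springer fibre bounds the constituents of $\Sigma$. The Springer representation of $\OO^\vee$ does occur in $\Sigma$, because the equivariant class of $\overline{\OO^\vee}$ is a polynomial whose value at $h^\vee/2$ is a product of positive numbers.

The foundations shorten as well. In Section 1, a single lemma about a lattice coset shows that lifting of orbits is well defined and monotone, and that the test functions are triangular. No formula for the Fourier transform of a generalised Gelfand--Graev character is needed there. In Section 2, one cocycle computation replaces affine Bala--Carter theory and its comparison with the McNinch--Sommers classification.

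No result of \cite{Oka} or \cite{CMO} is used. Beyond standard structure theory, we quote DeBacker's range of validity for \eqref{eq:lce}, the Springer correspondence, Lusztig's formula for the wavefront set of a unipotent representation of a finite group, and the properties of the duality maps listed in Section \ref{sec:duality}. Each of these is also an input to \cite{Oka}.

Several of the ideas are borrowed. The overall strategy and the final comparison with $d_A$ are Okada's. The test functions are those of \cite{BM97} before induction, and Lemma \ref{lem:coset} adapts arguments from \cite{MW} and \cite[\S5.2]{DeBb}. Classifying rational orbits by Galois cohomology is classical. The operators in Section 3, and the exponential substitution relating them, come from Lusztig's graded Hecke algebra \cite{Lus88,Lus89}. Identity \eqref{eq:key} is a variant of a formula from the theory of Joseph polynomials \cite{BBM}. Finally, the conclusion of Proposition \ref{prop:types} is known from the classification of generic modules \cite{BM94,Ree}; the point here is its direct proof.

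\section{Wavefront Sets in Depth Zero}

\paragraph{Basic Notation}
Let $F$ be $k$ or $K$, and let $x$ be a point of the building $\mathcal B(\bfG,F)$. Write $P_x$ for the parahoric subgroup, $U_x$ for its pro-unipotent radical, $\bfL_x$ for its reductive quotient, and $\g_{x,r}\subset\g(F)$ for the Moy--Prasad lattices. The Lie algebra of $\bfL_x$ over the residue field is $\bfl_x=\g_{x,0}/\g_{x,0+}$, and a bar denotes reduction to $\bfl_x$.

Our assumptions on $p$ are those of \cite{Oka}. Thus $p>3(\mathsf h-1)$, where $\mathsf h$ is the Coxeter number, and we have the following.
\begin{enumerate}[(1)]
\item There is an exponential map from the topologically nilpotent to the topologically unipotent elements, compatible with reduction at every $x$.
\item There are an additive character $\chi$ of $k$ and an invariant symmetric form $\mathsf B$ on $\g(k)$ such that $\g_{x,0}$ and $\g_{x,0+}$ are each other's annihilators under $\chi\circ\mathsf B$. This pairing defines the Fourier transform.
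\item If $X$ is admissible of depth $0$, then \eqref{eq:lce} holds for all $\phi$ with topologically unipotent support \cite[Theorem 3.5.2]{DeBa}.
\end{enumerate}

We use the following standard facts on $\mf{sl}_2$-triples \cite[\S3]{BM97}, \cite[\S\S4--5]{DeBb}. Every nilpotent element of $\bfl_x$ is $\bar e$ for some triple $(e,h,f)$ in $\g_{x,0}$. Every nilpotent $e\in\g(F)$ belongs to such a triple for some $x$. The corresponding homomorphism $\mathbf{SL}_2\to\bfG$ takes integral points into $P_x$, and its cocharacter $\lambda$ grades each lattice: $\g_{x,r}=\bigoplus_i\g_{x,r}(i)$. Since the weights are smaller than $p$,
\begin{equation}\label{eq:onto}
[e,\g_{x,r}(i-2)]=\g_{x,r}(i)\qquad(i\ge1).
\end{equation}

The closure relation on $\cN_o(F)$ is a partial order. Indeed, two orbits which lie in each other's closure lie in one geometric orbit. As orbit maps are smooth and $F$ is henselian, both are open in the $F$-points of that geometric orbit, so they coincide.

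\subsection{Lifting Nilpotent Orbits}

For a triple $(e,h,f)$ in $\g_{x,0}$ put $\Lambda=\g_{x,0}(\le1)+\g_{x,0+}$.

\begin{lemma}\label{lem:coset}
An orbit $\OO\in\cN_o(F)$ meets $e+\Lambda$ if and only if $\bfG(F).e\le\OO$.
\end{lemma}

\begin{proof}
The ``if'' part holds because $\Lambda$ is open. Conversely let $Y\in\OO\cap(e+\Lambda)$. All the data are defined over a finite unramified extension of $k$, so we may assume that $F$ is complete.

Write $Y=Y_0+Y_1$ with $Y_0\in e+\g_{x,0}(\le1)$ and $Y_1\in\g_{x,r}$, where $r>0$. By \eqref{eq:onto} and induction on the degree, $\ad Y_0$ maps $\g_{x,r}$ onto $\g_{x,r}/\g_{x,r}(\le1)$. Choose $Z\in\g_{x,r}$ with $Y_1+[Z,Y_0]\in\g_{x,r}(\le1)$. An element of the depth-$r$ Moy--Prasad subgroup corresponding to $Z$ sends $Y$ to $Y+[Z,Y_0]$ modulo $\g_{x,r+}$, hence into $e+\g_{x,0}(\le1)+\g_{x,r+}$. Repeating this and passing to the limit, we find $Y'\in\OO\cap(e+\g_{x,0}(\le1))$.

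Nilpotent orbits are stable under scaling by squares. So $z^2\lambda(z)^{-1}.Y'$ lies in $\OO$ for all $z\in F^\times$, and it tends to $e$ as $z\to0$.
\end{proof}

Define the \emph{lift} of the orbit $\OO$ of $\bar e$ in $\bfl_x$ to be $\cL_x(\OO)=\bfG(F).e$.

\begin{corollary}\label{cor:lift}
The map $\cL_x$ is well defined and commutes with extension of scalars from $k$ to $K$. For $F=K$ it preserves the closure order.
\end{corollary}

\begin{proof}
The group $P_x$ acts transitively on $\OO$. If two triples have $\bar e=\bar e'$, then by Lemma \ref{lem:coset} the orbits of $e$ and $e'$ lie in each other's closure, so they are equal. This proves the first sentence.

Let $F=K$ and $\OO\le\OO'$. By \eqref{eq:onto}, the action map $\bfL_x\times(\bar e+\bfl_x(\le1))\to\bfl_x$ is smooth at $(1,\bar e)$. Its image therefore contains a neighbourhood of $\bar e$, and so $\OO'$ meets $\bar e+\bfl_x(\le1)$. Then $\cL_x(\OO')$ meets $e+\Lambda$, and Lemma \ref{lem:coset} applies.
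\end{proof}

\subsection{Reduction to Finite Groups of Lie Type}

Let $F=k$. A triple in $\g_{x,0}$ determines the subgroup $N=\exp\bfl_x(\le-2)$ of $\bfL_x(\mathbb F_q)$ and its character $\psi(\exp\bar Z)=\chi(\mathsf B(e,Z))$. Inducing $\psi$ to $\bfL_x(\mathbb F_q)$ gives a positive multiple of the generalised Gelfand--Graev representation of $\bar e$. The \emph{Kawanaka wavefront set} ${}^{\barF}\WF(V)$ of a representation $V$ of $\bfL_x(\mathbb F_q)$ thus consists of the maximal elements among the geometric orbits of those $\bar e$ with $\Hom_N(\psi,V)\ne0$.

\begin{theorem}\label{thm:local}
Let $X$ be admissible of depth $0$, and let $\mathscr C\subseteq\mathcal B(\bfG,k)$ meet every minimal face of some chamber. Then ${}^K\widetilde\WF(X)$ is the set of maximal elements of
\begin{equation}\label{eq:union}
\bigcup_{x\in\mathscr C}\cL_x\bigl({}^{\barF}\WF(X^{U_x})\bigr)\subseteq\cN_o(K),
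\end{equation}
and ${}^{\bar k}\WF(X)$ is the set of maximal elements of its image in $\cN_o(\bar k)$.
\end{theorem}

\begin{proof}
Given a triple in $\g_{x,0}$, put $m(x,e)=\dim\Hom_N(\psi,X^{U_x})$. Let $\phi$ be the inflation of $\psi^{-1}$ to the preimage of $N$ in $P_x$, extended by zero. Then $\Theta_X(\phi)$ is a positive multiple of $m(x,e)$. The function $\phi\circ\exp$ equals $\chi(-\mathsf B(e,\cdot))$ on $\g_{x,0}(\le-2)+\g_{x,0+}$ and vanishes elsewhere. This lattice is the annihilator of $\Lambda$, so the Fourier transform of $\phi\circ\exp$ is a positive multiple of the characteristic function of $e+\Lambda$. Hence \eqref{eq:lce} gives
\begin{equation}\label{eq:mult}
m(x,e)=C\sum_{\OO}c_\OO(X)\,\mu_\OO(e+\Lambda),\qquad C>0.
\end{equation}
By Lemma \ref{lem:coset}, $\mu_\OO(e+\Lambda)\neq0$ exactly when $\OO\ge\bfG(k).e$.

Call two subsets of a finite poset \emph{cofinal} if every element of either lies below an element of the other. Cofinal sets have the same maximal elements, and their images under an order-preserving map are cofinal. We claim that
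\[
\Xi=\{\OO:c_\OO(X)\ne0\}\quad\text{and}\quad\Xi'=\{\bfG(k).e: x\in\mathscr C,\ m(x,e)\ne0\}
\]
are cofinal. By \eqref{eq:mult}, each element of $\Xi'$ lies below an element of $\Xi$. Conversely, let $\OO$ be maximal in $\Xi$ and choose a triple for $\OO$ in some $\g_{x,0}$. Moving $x$ to the boundary of its face only enlarges $\g_{x,0}$, so after conjugating we may take $x\in\mathscr C$. Then \eqref{eq:mult} has exactly one non-zero term, and so $\OO\in\Xi'$. This proves the claim.

Finally, by Corollary \ref{cor:lift}, the image of $\Xi'$ in $\cN_o(K)$ and the set \eqref{eq:union} are cofinal.
\end{proof}

\section{Nilpotent Orbits over $K$}

\paragraph{Basic Notation}
Fix a $K$-split maximal torus and a hyperspecial point of its apartment. Identify $\bfG_K$ with a Chevalley group, and the apartment with $\mathcal A=X_*\otimes\R$, so that this point is the origin and $P_0=\bfG(\mf O)$. Here $\mf O$ is the ring of integers of $K$; let $\varpi$ be a uniformiser. Fix an isomorphism $\bar k\cong\C$, and write $G\supset T$ for the complex group and its torus, and $W$ for the Weyl group.

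Let $\cN_{o,c}$ be the set of $G$-orbits of pairs $(u,a)$, where $u$ is nilpotent and $a$ lies in $A(u)=C_G(u)/C_G^\circ(u)$. For $t\in C_G(u)$ write $[u,t]$ for the resulting element of $\cN_{o,c}$. The primes dividing $|A(u)|$ are at most $\mathsf h$, so $p$ is not among them.

For $x\in\mathcal A$ put $t_x=\exp(2\pi ix)\in T$ and $L_x=C_G^\circ(t_x)$. Let $\mf l_x$ and $W_x\subseteq W$ be the Lie algebra and Weyl group of $L_x$. Both $L_x$ and $\bfL_x$ have root system $\{\alpha:\alpha(x)\in\Z\}$. We identify their posets of nilpotent orbits in the usual way, by weighted Dynkin diagrams.

\subsection{Parameterising the Orbits}

Let $\varpi^{-x}$ be the automorphism of $\mf l_x(K)$ which fixes the Cartan subalgebra and multiplies the $\alpha$-root space by $\varpi^{-\alpha(x)}$. It maps $\mf l_x(\mf O)$ into $\g_{x,0}$ and induces an isomorphism $\mf l_x(\barF)\cong\bfl_x$.

Call $u\in\mf l_x$ \emph{integral} if it is the first member of a triple in $\mf l_x(\mf O)$. The cocharacter of such a triple is defined over $\mf O$, so $u$ and its reduction have the same weighted Dynkin diagram. Since triples lift, every nilpotent $L_x$-orbit contains an integral element $u$, and
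\begin{equation}\label{eq:explicit}
\cL_x(L_x.u)=\bfG(K).\varpi^{-x}u.
\end{equation}
Taking $x=0$, we see that $G$-conjugate integral elements are $\bfG(K)$-conjugate.

\begin{lemma}\label{lem:reps}
Every element of $\cN_{o,c}$ is $[u,t_x]$ for some integral $u\in\mf l_x$ and some $x\in\frac1mX_*$ with $p\nmid m$.
\end{lemma}

\begin{proof}
Each component of $C_G(u)$ contains an element of finite order. As $p\nmid|A(u)|$, the prime-to-$p$ part of this element lies in the same component. Conjugate it into $T$, where it becomes $t_x$. Then $u\in\mf l_x$, and we conjugate by $L_x$ to make $u$ integral.
\end{proof}

\begin{theorem}\label{thm:param}
There is a unique bijection $\theta:\cN_o(K)\to\cN_{o,c}$ such that
\begin{equation}\label{eq:theta}
\theta(\cL_x(L_x.u))=[u,t_x]
\end{equation}
for all $x\in\mathcal A$ and all nilpotent $u\in\mf l_x$. The orbit $\theta^{-1}[u,t]$ is contained in $G.u$.
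\end{theorem}

\begin{proof}
Fix a geometric orbit and an integral element $u$ in it. By Lemma \ref{lem:reps} and the sentence before it, every conjugacy class of $A(u)$ is represented by a $\bfG(K)$-conjugate of some $t_x$ of order prime to $p$. Such an element lies in $\bfG(K)$. A subgroup of a finite group which meets every conjugacy class is the whole group, so $\Gal(\bar k/K)$ acts trivially on $A(u)$.

The field $K$ is perfect of dimension $\le1$. By Steinberg's theorem, $H^1(K,H)\to H^1(K,H/H^\circ)$ is therefore bijective for every linear algebraic $K$-group $H$ \cite[II.3.3, III.2.3, III.2.4]{Ser}. Applying this to $\bfG$ and to the centraliser of $u$, we find that the $\bfG(K)$-orbits in $G.u\cap\g(K)$ are classified by homomorphisms $\Gal(\bar k/K)\to A(u)$ up to conjugacy.

Choose compatible roots $\varpi^{1/m}$ for $p\nmid m$, and $\gamma\in\Gal(\bar k/K)$ with $\gamma(\varpi^{1/m})=e^{-2\pi i/m}\varpi^{1/m}$. The maximal prime-to-$p$ quotient of $\Gal(\bar k/K)$ is $\prod_{\ell\ne p}\Z_\ell$, topologically generated by $\gamma$. Hence
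\[
\bfG(K).(g.u)\longmapsto[u,g^{-1}\gamma(g)]\qquad(g\in G,\ g.u\in\g(K))
\]
is a bijection from these orbits to the conjugacy classes of $A(u)$. It does not change when $u$ is replaced by a $\bfG(K)$-conjugate, so it is independent of the integral element $u$. Taken over all geometric orbits, these bijections define $\theta$.

In \eqref{eq:theta} we may take $u$ integral. Neither side changes when $x$ moves within its face, since $t_x$ then moves continuously in $C_G(u)$. So we may also take $x=\kappa/m$ with $\kappa\in X_*$ and $p\nmid m$. Then $\varpi^{-x}u=g.u$ for $g=\kappa(\varpi^{1/m})^{-1}$, and $g^{-1}\gamma(g)=\kappa(e^{2\pi i/m})=t_x$. With \eqref{eq:explicit} this proves \eqref{eq:theta}. By Lemma \ref{lem:reps}, the formula determines $\theta^{-1}$.
\end{proof}

\begin{remark}
The bijection in \cite{Oka} is defined by \eqref{eq:theta} for $u$ distinguished in $\mf l_x$, so it equals $\theta$. The formula also shows how $\theta$ depends on our choices. It is compatible with conjugating the torus and the origin by $\bfG(K)$. Moving the origin to another hyperspecial point $y\in\mathcal A$ multiplies every $t_x$ by the central element $t_y^{-1}$.
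\end{remark}

\subsection{Duality and the Canonical Unramified Wavefront Set}\label{sec:duality}

We normalise the Springer correspondence so that the trivial representation corresponds to the regular orbit. For $E'\in\Irr(W)$ let $\OO^\vee(E')$ be its Springer support in $\g^\vee$. Let $E(\OO^\vee)\in\Irr(W)$ correspond to the trivial local system on $\OO^\vee$.

Write $d_{LS}$ for Lusztig--Spaltenstein duality on $\mf l_x$. Both $d$ and $d_{LS}$ reverse the closure order, and their squares are $\ge\mathrm{id}$ \cite[Ch.~III]{Spa}. For $E\in\Irr(W_x)$, let $\OO^s(E)$ be the special orbit in $\mf l_x$ such that the Springer representation of $d_{LS}(\OO^s(E))$ lies in the family of $E$.

We quote three facts about Sommers' map $d_S$ from $\cN_{o,c}$ to the nilpotent orbits of $\g^\vee$. They depend only on the simple factors of the adjoint group.
\begin{enumerate}[(D1)]
\item \cite[\S6]{Som} If $u\in\mf l_x$ is nilpotent and $E$ is the Springer representation of $d_{LS}(L_x.u)$, then $E(d_S[u,t_x])$ is the truncated induction $j_{W_x}^WE$. This is the definition of $d_S$.
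\item \cite[Proposition 4.3; 3.3 in the arXiv version]{AA} If $E\in\Irr(W_x)$ occurs in $E'\in\Irr(W)$ and $u\in\OO^s(E)$, then $\OO^\vee(E')\le d_S[u,t_x]$.
\item \cite[Propositions 2.3 and 2.7]{Ach} We always have $d_S[u,t]\le d(G.u)$. For every $\OO^\vee$ there is a pair $[u,t]$ with $G.u=d(\OO^\vee)$ and $d_S[u,t]=\OO^\vee$.
\end{enumerate}

Achar's preorder on $\cN_{o,c}$ is given by
\[
[u,t]\le_A[u',t']\iff G.u\le G.u'\ \text{ and }\ d_S[u,t]\ge d_S[u',t'].
\]
The associated poset is the set $\cN_{o,\bar c}$ of pairs formed by an orbit and a conjugacy class in Lusztig's canonical quotient \cite[Theorem 1]{Ach}. The element $d_A(\OO^\vee,1)\in\cN_{o,\bar c}$ is the class of the pair in (D3) \cite[Proposition 2.8]{Ach}. If $d_S[u,t]\ge\OO^\vee$, then (D3) gives $d(G.u)\ge\OO^\vee$, and so $G.u\le d^2(G.u)\le d(\OO^\vee)$. Thus
\begin{equation}\label{eq:galois}
d_S[u,t]\ge\OO^\vee\quad\Longrightarrow\quad[u,t]\le_Ad_A(\OO^\vee,1).
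\end{equation}

For $X$ of depth $0$, take $\mathscr C=\mathcal B(\bfG,k)$ and map the set \eqref{eq:union} to $\cN_{o,\bar c}$ by means of $\theta$. By definition, ${}^K\WF(X)$ is the set of maximal elements of the image. By $\bfG(k)$-conjugacy, we may equally take $\mathscr C$ to be a closed chamber.

\section{Spherical Arthur Representations}

\paragraph{Basic Notation}
From now on $\bfG$ is split over $k$, the choices of Section 2 are made over $k$, and $X$ is as in Theorem \ref{thm:main}. Let $\mathscr C\subset\mathcal A$ be the closed fundamental chamber and $I$ its Iwahori subgroup. Put $\nu=h^\vee/2\in\mf t^\vee_\R$, and let $n\in\OO^\vee$ be the \emph{lowering} element of a triple with neutral element $h^\vee$, so that $[\nu,n]=-n$.

Let $R=\C[\mf t^\vee]$, and let $\mf m\subset R^W$ be the ideal of invariants vanishing at $\nu$. We regard $X_*$ as a lattice of linear functions on $\mf t^\vee$. For a simple root $\beta$ of $G^\vee$ put
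\[
\partial_\beta f=\frac{f-s_\beta f}{\beta},\qquad D_\beta=(1-\beta)\partial_\beta,\qquad \sigma_\beta=s_\beta+\partial_\beta=1+D_\beta.
\]

\subsection{A Quotient of the Polynomial Ring}

\paragraph{The Springer Action}
Let $B\subset G^\vee$ be the Borel subgroup with the negative roots, and let $\pi:\tilde\g^\vee=G^\vee\times_B\mf b\to\g^\vee$ be the Grothendieck map. It is equivariant for $\Gamma=G^\vee\times\C^\times$, where $\C^\times$ acts by scaling. We have
\[
H^*_\Gamma(\tilde\g^\vee)=R[r],\qquad H^*_\Gamma(\g^\vee)=R^W[r],
\]
where $r$ is the weight of the scaling action, and $\pi^*$ is the inclusion. Put $\mathcal B^\vee_n=\pi^{-1}(n)$ and $b=\dim\mathcal B_n^\vee$.

We recall the construction of the Springer correspondence \cite{Sho}. The complex $\mathrm R\pi_*\C$ is the intermediate extension of its restriction to the regular semisimple set, where $\pi$ is a $W$-covering. So $W$ acts on it, and $\mathrm R\pi_*\C=\bigoplus_{E\in\Irr(W)}E\otimes\mathcal K_E$. The stalk of $\mathcal K_E$ at $n$ vanishes unless $\OO^\vee\le\OO^\vee(E)$, and $H^{2b}(\mathcal B^\vee_n)^{A(n)}=E(\OO^\vee)$.

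\begin{lemma}[cf.\ \cite{Lus88}]\label{lem:springer}
In the resulting action of $W$ on $R[r]$, the element $\sum_{w}w$ acts by $\pi^*\pi_*$, and the simple reflection attached to $\beta$ acts by $s_\beta+r\partial_\beta$.
\end{lemma}

\begin{proof}
Both $\sum_ww$ and $\pi^*\pi_*$ come from endomorphisms of $\mathrm R\pi_*\C$. These agree over the regular semisimple set, hence everywhere. Let $Q\supset B$ be the minimal parabolic of $\beta$, and let $\pi_\beta:\tilde\g^\vee\to G^\vee\times_Q\mf q$ be the natural map, which is generically a double cover. By the same argument, the simple reflection acts by $\pi_\beta^*\pi_{\beta*}-1$. Since $\mf q/\mf b$ has weight $\beta$, the localisation formula gives
\[
\pi_\beta^*\pi_{\beta*}f=(1+s_\beta)\Bigl(\frac{\beta+r}{\beta}f\Bigr)=f+s_\beta f+r\partial_\beta f.\qedhere
\]
\end{proof}

\paragraph{The Module $\Sigma$}
Setting $r=1$ gives an action $\sigma$ of $W$ on $R$, generated by the $\sigma_\beta$. The averaging operator $\Av=|W|^{-1}\sum_w\sigma_w$ fixes $1$, and by Lemma \ref{lem:springer} it maps $R$ into $R^W$.

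Call an ideal of $R$ \emph{stable} if it contains $\mf m$ and is preserved by $\sigma$. For example, $\mf mR$ is a proper stable ideal. A stable ideal is proper if and only if $\Av$ maps it into $\mf m$, and this condition passes to sums. So there is a largest proper stable ideal $J$. Put
\[
\Sigma=R/J.
\]
This is a finite-dimensional algebra supported on $W\nu$, and a representation of $W$ through $\sigma$.

\begin{proposition}\label{prop:types}
\begin{enumerate}[(1)]
\item Every irreducible constituent $E$ of $\Sigma$ satisfies $\OO^\vee\le\OO^\vee(E)$.
\item The representation $E(\OO^\vee)$ occurs in $\Sigma$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $S\subset\Gamma$ be the one-dimensional torus with Lie algebra $\C\cdot(\nu,1)$. It fixes $n$.

(1) Restricting to $\mathcal B_n^\vee$ and setting $r=1$ gives a $W$-equivariant ring homomorphism
\[
R\longrightarrow M=H^*_S(\mathcal B^\vee_n)/(r-1).
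\]
It sends $f\in R^W$ to the scalar $f(\nu)$, and $M\ne0$ because $S$ has a fixed point on $\mathcal B_n^\vee$. The kernel is thus a proper stable ideal, so it lies in $J$, and $\Sigma$ is a subquotient of $M$. Now $H^*_S(\mathcal B_n^\vee)=\bigoplus_EE\otimes H^*_S(\{n\},\mathcal K_E)$, and only those $E$ with $\OO^\vee\le\OO^\vee(E)$ contribute.

(2) Let $\lambda\in X_*$ be the class of an ample line bundle on $G^\vee/B$, and let $f\in H^{2b}_\Gamma(\tilde\g^\vee)$ be the $E(\OO^\vee)$-isotypic component of $\lambda^b$. It suffices to show that $f|_{r=1}\notin J$. The restriction map $H^{2b}_\Gamma(\tilde\g^\vee)\to H^{2b}(\mathcal B_n^\vee)$ is $W$-equivariant and lands in the $A(n)$-invariants, which form $E(\OO^\vee)$. So $f$ and $\lambda^b$ have the same restriction to $\mathcal B^\vee_n$.

Choose a $b$-dimensional irreducible component $Y$ of $\mathcal B^\vee_n$, and let $Z$ be the closure of $G^\vee.Y$ in $\tilde\g^\vee$. It is irreducible of dimension $b+\dim\OO^\vee$, and it is $\Gamma$-stable because $S$ preserves $Y$ and $\Gamma=G^\vee S$. It maps onto $\overline{\OO^\vee}$, and its fibre $Z_n$ over $n$ is the union of the $A(n)$-translates of $Y$.

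The push-forward of $f\cap[Z]$ lies in the top-degree equivariant Borel--Moore homology of $\overline{\OO^\vee}$. It is therefore a scalar multiple of the fundamental class, and the scalar is found by integrating over the fibre. Viewing $[Z]$ and $[\overline{\OO^\vee}]$ as elements of $R[r]$ and $R^W[r]$, we obtain
\begin{equation}\label{eq:key}
\pi_*\bigl(f\cdot[Z]\bigr)=c\,[\overline{\OO^\vee}],\qquad c=\int_{Z_n}\lambda^b>0.
\end{equation}

To evaluate the polynomial $[\overline{\OO^\vee}]$ at $(\nu,1)$, restrict it to the $S$-fixed point $n$. As $\overline{\OO^\vee}$ is smooth at $n$, the restriction is the Euler class of the normal space. Hence
\begin{equation}\label{eq:det}
[\overline{\OO^\vee}](\nu,1)=\det\bigl(1+\ad\nu\ \big|\ \g^\vee/[\g^\vee,n]\bigr).
\end{equation}
The normal space is spanned by highest weight vectors for the triple, on which $\ad\nu$ has non-negative eigenvalues. So \eqref{eq:det} is positive. By \eqref{eq:key} and Lemma \ref{lem:springer}, at $r=1$ we have $\Av(f\cdot[Z])\notin\mf m$. Since $J$ is an ideal with $\Av(J)\subseteq\mf m$, it follows that $f|_{r=1}\notin J$.
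\end{proof}

\subsection{Deforming the Iwahori-Fixed Vectors}

For $\tau>0$ let $\cH_\tau$ be the Hecke algebra of $\widetilde W=W\ltimes X_*$ with parameter $\tau$. Thus $\cH_q$ is the Iwahori--Hecke algebra of $\bfG(k)$, and $\cH_1=\C[\widetilde W]$. In Bernstein's presentation \cite[\S3]{Lus89}, $\cH_\tau$ is generated by elements $T_\beta$ and by $\C[T^\vee]=\bigoplus_{\lambda\in X_*}\C\vartheta_\lambda$, and its centre is $\C[T^\vee]^W$. Each standard basis element $T_w$ is a polynomial in these generators with coefficients in $\Z[\tau^{\pm1/2}]$. The algebra acts on $\C[T^\vee]$, with $\vartheta_\lambda$ acting by multiplication and
\begin{equation}\label{eq:DL}
T_\beta=\tau+\frac{\tau\vartheta_{-\beta}-1}{1-\vartheta_{-\beta}}\,(1-s_\beta).
\end{equation}

\begin{lemma}\label{lem:deform}
The space $\Sigma$ carries an action of $\cH_\tau$ which depends continuously on $\tau>0$. For $\tau=q$ the module is $X^I$. For $\tau=1$ the lattice $X_*$ acts trivially and $W$ acts by $\sigma$.
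\end{lemma}

\begin{proof}
Let $\mathscr R$ be the ring of germs of holomorphic functions along the finite set $W\nu\subset\mf t^\vee$. The operators \eqref{eq:DL} satisfy the relations of $\cH_\tau$ in $\C(T^\vee)\rtimes W$. For $\tau\ne1$, pull them back along the map $\mf t^\vee\to T^\vee$, $\xi\mapsto\tau^\xi$. With $\eta(z)=(e^z-1)/z$, this gives the following action of $\cH_\tau$ on $\mathscr R$:
\[
\vartheta_\lambda=\tau^\lambda,\qquad T_\beta=\tau+a_{\tau,\beta}D_\beta,\qquad a_{\tau,\beta}=\frac{\eta((1-\beta)\log\tau)}{\eta(-\beta\log\tau)}.
\]
The function $\eta$ is entire and positive on $\R$, and $W\nu$ is real, so $a_{\tau,\beta}$ is a unit of $\mathscr R$.

The rule $D_\beta(fg)=D_\beta(f)g+s_\beta(f)D_\beta(g)$ shows that $D_\beta$ preserves $J\mathscr R$. The action therefore descends to $\mathscr R/J\mathscr R=\Sigma$. The formulas are continuous for all $\tau>0$, and at $\tau=1$ they read $\vartheta_\lambda=1$ and $T_\beta=\sigma_\beta$.

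Let $\tau=q$. The map $\xi\mapsto q^\xi$ is a local isomorphism and is injective on $W\nu$, so $\C[T^\vee]\to\Sigma$ is onto. A submodule of $\Sigma$ is thus an ideal. It is preserved by each $D_\beta$, because $a_{q,\beta}$ is a unit. By the maximality of $J$, the module $\Sigma$ is simple. It is spherical, since $T_\beta1=q$. The centre acts by scalars, and as $\Sigma$ is supported on $W\nu$, these are given by evaluation at $q^\nu$. By the Borel--Casselman equivalence \cite{Bor} and the Satake isomorphism, these properties characterise $X^I$.
\end{proof}

\begin{corollary}\label{cor:finite}
For $x\in\mathscr C$ we have
\[
{}^{\barF}\WF(X^{U_x})=\max\{\OO^s(E):E\in\Irr(W_x)\text{ occurs in }\Sigma\}.
\]
\end{corollary}

\begin{proof}
The reflections in $\widetilde W$ which fix $x$ generate a finite standard parabolic subgroup, which projects isomorphically onto $W_x$. Let $\cH_{x,\tau}\subset\cH_\tau$ be its Hecke algebra. This algebra is semisimple for all $\tau>0$, and its simple modules $E_\tau$, indexed by $E\in\Irr(W_x)$, have characters continuous in $\tau$. The multiplicity of $E_\tau$ in $\Sigma$ is then a continuous integer-valued function of $\tau$. By Lemma \ref{lem:deform}, $E_q$ occurs in $X^I$ if and only if $E$ occurs in $\Sigma$.

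By \cite{MP}, $X^{U_x}$ is a sum of principal series unipotent representations of $\bfL_x(\mathbb F_q)$, and the corresponding $\cH_{x,q}$-module is $X^I$. The unipotent representation corresponding to $E_q$ has Kawanaka wavefront set $\{\OO^s(E)\}$, by \cite[Theorem 11.2]{Lus92} and its refinement to the closure order in \cite{AA}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Let
\[
\Omega=\{[u,t_x]:x\in\mathscr C,\ L_x.u\in{}^{\barF}\WF(X^{U_x})\}.
\]
By Theorem \ref{thm:param}, ${}^K\WF(X)$ consists of the maximal classes in the image of $\Omega$ in $\cN_{o,\bar c}$. By Theorems \ref{thm:local} and \ref{thm:param}, ${}^{\bar k}\WF(X)$ consists of the maximal orbits $G.u$ with $[u,t_x]\in\Omega$. The orbit underlying $d_A(\OO^\vee,1)$ is $d(\OO^\vee)$. Both assertions therefore follow if $d_A(\OO^\vee,1)$ is an upper bound for $\Omega$ and is the class of an element of $\Omega$.

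\emph{It is an upper bound.} Let $x\in\mathscr C$ and $L_x.u\in{}^{\barF}\WF(X^{U_x})$. By Corollary \ref{cor:finite}, $u\in\OO^s(E)$ for some $E\in\Irr(W_x)$ which occurs in an irreducible constituent $E'$ of $\Sigma$. Proposition \ref{prop:types}(1) and (D2) give
\[
\OO^\vee\le\OO^\vee(E')\le d_S[u,t_x].
\]
So $[u,t_x]\le_Ad_A(\OO^\vee,1)$ by \eqref{eq:galois}.

\emph{It is attained.} By Lemma \ref{lem:reps}, $d_A(\OO^\vee,1)$ is the class of some $[u,t_x]$. Acting by $\widetilde W$, we may assume $x\in\mathscr C$. Let $E$ be the Springer representation of $d_{LS}(L_x.u)$. By (D1), $j_{W_x}^WE=E(\OO^\vee)$. So $E$ occurs in $E(\OO^\vee)$, and hence in $\Sigma$ by Proposition \ref{prop:types}(2). By Corollary \ref{cor:finite} there is an orbit $L_x.u'\in{}^{\barF}\WF(X^{U_x})$ with
\[
L_x.u'\ge\OO^s(E)=d_{LS}^2(L_x.u)\ge L_x.u.
\]
The upper bound gives $G.u'\le d(\OO^\vee)=G.u$, so $u'\in G.u$. Since $\ad u$ commutes with the semisimple element $t_x$, we have $[\g,u]\cap\mf l_x=[\mf l_x,u]$. Thus $L_x.u$ is open in $G.u\cap\mf l_x$. As it lies in the closure of $L_x.u'$, the two orbits are equal, and so $[u,t_x]\in\Omega$. \qed

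\begin{remark}
The same proof applies to the spherical representation with any real Satake parameter $q^\nu$. Take $n$ in the open orbit of the centraliser of $\nu$ on the $(-1)$-eigenspace of $\ad\nu$, and put $\OO^\vee=G^\vee.n$. Let $S$ be the smallest torus whose Lie algebra contains $(\nu,1)$, and define $M$ by specialising at that point. Openness of the orbit says exactly that the determinant \eqref{eq:det} is non-zero. This recovers the spherical case of the wavefront set formula in \cite{CMO}.
\end{remark}

\end{document}
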